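\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\clneg}{\mathord{\sim}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\SAT}{\mathsf{SAT}}
\newcommand{\VAL}{\mathsf{VAL}}
\newcommand{\AEP}{\mathsf{AEXPTIME(poly)}}
\newcommand{\NEXPTIME}{\mathsf{NEXPTIME}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\dep}[1]{\mathrm{dep}(#1)}
\newcommand{\Var}[1]{\mathrm{Var}(#1)}
\newcommand{\ZN}{\mathbb{Z}_N}
\newcommand{\calC}{\mathcal{C}}

\begin{document}

\title{The Complexity of Propositional Team Logic:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Hannula, Kontinen, Virtema and Vollmer proved that satisfiability and
validity of propositional team logic are complete for alternating
exponential time with polynomially many alternations. We give a short,
self-contained proof. It reduces acceptance by an alternating Turing
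machine to the validity of a downward closed formula. The same reduction
shows that validity is already hard for propositional dependence logic
with the intuitionistic implication.
\end{abstract}

\section{Introduction}

In team semantics a formula is evaluated on a set of assignments, called a
\emph{team}. This gives a meaning to statements such as the dependence atom
\[
\dep{p_1,\dots,p_n,q}
\]
of V\"a\"an\"anen \cite{vaananen07}, which says that within the team $q$ is
a function of $p_1,\dots,p_n$. Independence atoms \cite{gv13} and inclusion
atoms \cite{galliani12} are further examples. \emph{Propositional team
logic} $\PL[\clneg]$ is propositional logic under team semantics together
with the classical negation $\clneg$.

Hannula, Kontinen, Virtema and Vollmer \cite{hkvv18} showed that
satisfiability and validity of $\PL[\clneg]$, with or without these atoms,
are complete for $\AEP$. The difficult half is the lower bound. Their proof
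extends a theorem of Orponen \cite{orponen83} to describe $\AEP$ by
alternating polynomial-time machines with quantified oracles, and replaces
these by deterministic oracle machines with quantified words. It then
simulates the oracle quantifiers, the word quantifiers and the computation
in turn, keeping the team maximal in the symbols not yet quantified. Two
other routes have appeared since. Hannula, Kontinen, L\"uck and Virtema
\cite{hklv16} start from the hardness of second-order Boolean logic
\cite{lohrey12,luck16}. They pass through several normal forms to
alternating dependency quantified Boolean formulae (ADQBF), and from there
to quantified team logic. L\"uck \cite{luck19} encodes computations in
canonical Kripke models to classify modal team logic at each modal depth,
depth zero being the propositional case.

Here we prove the theorem from the definition of an alternating machine (see
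Table~\ref{results} for the statements). We treat validity first and use
only downward closed formulae. In front of such a formula,
``$\dep{\vec p,q}\vee{}$'' acts as an existential quantifier over Boolean
functions, and ``$\dep{\vec p,q}\multimap{}$'' acts as a universal one,
where $\multimap$ is the intuitionistic implication. This holds on
\emph{every} team, so there is no maximality to enforce or preserve. The
whole reduction is a formula of the shape
\[
\dep{\vec p_1,q_1}\vee\bigl(\dep{\vec p_2,q_2}\multimap
\bigl(\dep{\vec p_3,q_3}\vee\cdots\,\theta\bigr)\bigr),
\]
in which $\theta$ is an ordinary propositional formula stating four local
conditions on a computation table. The proof needs no oracle machines, no
word quantifiers, no normal forms for second-order formulae and no earlier
hardness result.

The ingredients have precedents. The closest is Virtema's proof that
validity of propositional dependence logic is $\NEXPTIME$-hard
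\cite{virtema14}. It evaluates a disjunction of $\theta$ and dependence
atoms on the full team, which is our reduction with existential quantifiers
only. Yang \cite{yang13} expressed universal function quantifiers by
$\multimap$ in the first-order setting, and Ebbing, Lohmann and Yang
\cite{ely13} alternated $\vee$ with $\multimap$ to show $\PSPACE$-hardness
of model checking. The statement of Theorem~\ref{char} below is the hardness
of ADQBF from \cite{hklv16}. Our direct proof of it uses Cook's computation
table \cite{cook71} and compares two functions with independent arguments, a
device familiar from dependency quantified formulae \cite{pra01}. The upper
bound is the algorithm of \cite{hkvv18}. What this article contributes is
the short route obtained by combining these ideas.

\begin{table}[t]
\caption{The problems shown here to be $\AEP$-complete}
\label{results}
\centering
\begin{tabular}{l@{\qquad}l@{\qquad}l}\toprule
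Logic & Problems & Statement\\\midrule
$\PL[\clneg]$, $\PL[\bot_{\rm c},\subseteq,\clneg]$, $\PL[\calC,\clneg]$
  & $\SAT$, $\VAL$ & Theorem~\ref{main}, due to \cite{hkvv18}\\
$\PD[\multimap]$ & $\VAL$ & Corollary~\ref{pdimp}\\\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}

\subsection{Syntax and semantics}

An \emph{assignment} is a map $s\colon D\to\{0,1\}$, where $D$ is a finite
set of proposition symbols. We write $2^D$ for the set of all of them and
call its subsets \emph{teams} with domain $D$. Formulae of $\PL$ are built
from literals $p,\neg p$ by $\wedge$ and $\vee$, and $\PL[\clneg]$ also
allows $\clneg$. Inside $\PL$-formulae, the other Boolean connectives
abbreviate their negation normal forms. The symbols occurring in $\varphi$
form the set $\Var{\varphi}$.

\begin{definition}
For a team $X$ whose domain contains the symbols of the formula,
\begin{align*}
X\models p \quad&\Leftrightarrow\quad s(p)=1\text{ for all }s\in X,\\
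X\models\neg p \quad&\Leftrightarrow\quad s(p)=0\text{ for all }s\in X,\\
X\models\varphi\wedge\psi \quad&\Leftrightarrow\quad
   X\models\varphi\text{ and }X\models\psi,\\
X\models\varphi\vee\psi \quad&\Leftrightarrow\quad
   X=Y\cup Z\text{ for some }Y\models\varphi\text{ and }Z\models\psi,\\
X\models\clneg\varphi \quad&\Leftrightarrow\quad X\not\models\varphi.
\end{align*}
A formula is \emph{downward closed} if, whenever it holds in a team, it
holds in all subteams.
\end{definition}

A \emph{dependency atom} is an atomic formula whose truth in $X$ depends
only on the set of values that its tuple of symbols takes in $X$. Throughout,
$\calC$ is a finite, possibly empty, collection of kinds of dependency atoms
whose truth can be decided in time polynomial in the sizes of the team and
the atom. Adding them to $\PL[\clneg]$ gives $\PL[\calC,\clneg]$. One such
collection is $\{\bot_{\rm c},\subseteq\}$. The independence atom
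$\vec q\mathrel{\bot_{\vec p}}\vec r$ holds if for all $s,s'\in X$ that agree
on $\vec p$, some member of $X$ agrees with $s$ on $\vec p\vec q$ and with
$s'$ on $\vec r$. The inclusion atom $\vec p\subseteq\vec q$ holds if every
value of $\vec p$ in $X$ is also a value of $\vec q$ in $X$.

\begin{proposition}[Flatness and locality, cf.\ \cite{vaananen07,galliani12}]
\label{basic}
\begin{enumerate}
\item A team satisfies $\theta\in\PL$ iff each of its members satisfies
$\theta$ in the ordinary sense. In particular, $\theta$ is downward closed.
\item A team satisfies $\varphi\in\PL[\calC,\clneg]$ iff its restriction to
$\Var{\varphi}$ does.
\end{enumerate}
\end{proposition}
\begin{proof}
Both are inductions in which only $\vee$ needs a remark. For 1, cover the
team by the members satisfying the left disjunct and those satisfying the
right one. For 2, a split of a team restricts to a split of its restriction,
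and a split of the restriction lifts by taking preimages. \qed
\end{proof}

\subsection{Auxiliary operators}\label{aux}

We use three abbreviations in $\PL[\clneg]$, following
\cite{av09,muller14,hkvv18}. In the first, $p$ is any symbol of $\varphi$.
\begin{align*}
\varphi\multimap\psi
  &:=\clneg\bigl((p\vee\neg p)\vee(\varphi\wedge\clneg\psi)\bigr),\\
\dep{q}&:=\clneg(\clneg q\wedge\clneg\neg q),\\
\dep{p_1,\dots,p_n,q}
  &:=\bigl(\dep{p_1}\wedge\dots\wedge\dep{p_n}\bigr)\multimap\dep{q}.
\end{align*}
Every team satisfies $p\vee\neg p$. So $\varphi\multimap\psi$ says that
every subteam satisfying $\varphi$ satisfies $\psi$. The formula $\dep{q}$
says that $q$ is constant. Hence $\dep{\vec p,q}$ says that $q$ is constant
on every subteam on which $\vec p$ is constant, that is, $q$ is a function of
$\vec p$.

Given $\vec p$, $q$ and a function $f\colon\{0,1\}^{|\vec p|}\to\{0,1\}$, put
\[
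X_f:=\{s\in X\mid s(q)=f(s(\vec p))\}.
\]
The next lemma contains all the team semantics that the lower bound needs.

\begin{lemma}\label{quant}
If $\psi$ is downward closed, then for every team $X$,
\begin{align*}
X\models\dep{\vec p,q}\vee\psi
  \quad&\Leftrightarrow\quad X_f\models\psi\text{ for some }f,\\
X\models\dep{\vec p,q}\multimap\psi
  \quad&\Leftrightarrow\quad X_f\models\psi\text{ for all }f,
\end{align*}
and both formulae on the left are downward closed.
\end{lemma}
\begin{proof}
The subteams of $X$ that satisfy $\dep{\vec p,q}$ are exactly the subsets of
the teams $X_f$. As $\psi$ is downward closed, the second equivalence
follows.

For the first, note that $X_{1-f}=X\setminus X_f$. If $X_f\models\psi$, then
the split $X=X_{1-f}\cup X_f$ witnesses the disjunction. Conversely, let
$X=Y\cup Z$ with $Y\models\dep{\vec p,q}$ and $Z\models\psi$. Then
$Y\subseteq X_{1-f}$ for some $f$, so $X_f\subseteq Z$ and $X_f\models\psi$.

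Finally, $X'\subseteq X$ implies $X'_f\subseteq X_f$, so both right-hand
sides pass to subteams. \qed
\end{proof}

\subsection{Satisfiability and validity in team semantics}

A formula $\varphi$ is \emph{satisfiable} if it holds in some non-empty team
whose domain contains $\Var{\varphi}$, and \emph{valid} if it holds in all
such teams. For a logic $L$, the two decision problems are $\SAT(L)$ and
$\VAL(L)$.

A language belongs to $\AEP$ if it is decided by an alternating Turing
machine \cite{cks81} such that, on inputs of length $n$, every computation
path halts within $2^{n^{O(1)}}$ steps and switches between existential and
universal states $n^{O(1)}$ times. Exchanging existential with universal
states and acceptance with rejection shows that the class is closed under
complement. Reductions are polynomial-time many-one reductions.

\section{Complexity of Satisfiability and Validity}

\subsection{Logics with the classical negation}

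It suffices to prove each bound for one of the two problems.

\begin{proposition}\label{dual}
$\SAT(\PL[\calC,\clneg])$ belongs to $\AEP$ iff $\VAL(\PL[\calC,\clneg])$
does. The same holds for $\AEP$-hardness.
\end{proposition}
\begin{proof}
A formula $\varphi$ is valid iff $\clneg\varphi$ is not satisfiable, and
satisfiable iff $\clneg\varphi$ is not valid. So each problem reduces to the
complement of the other, and $\AEP$ is closed under complement. \qed
\end{proof}

\begin{theorem}\label{upper}
$\SAT(\PL[\calC,\clneg])\in\AEP$.
\end{theorem}
\begin{proof}
On input $\varphi$, guess a non-empty team $X\subseteq 2^{\Var{\varphi}}$,
which suffices by locality. Then play the following game from $(X,\varphi)$,
with the existential player starting as verifier and the universal player as
falsifier. At $(Y,\psi_0\wedge\psi_1)$ the falsifier moves to one of the
positions $(Y,\psi_i)$. At $(Y,\psi_0\vee\psi_1)$ the verifier chooses a
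split $Y=Y_0\cup Y_1$, and the falsifier moves to one of the positions
$(Y_i,\psi_i)$. At $(Y,\clneg\psi)$ the players exchange roles and continue
from $(Y,\psi)$. At a literal or an atom, the current verifier wins iff it
holds in the current team.

By induction on $\psi$, the verifier has a winning strategy from $(Y,\psi)$
if $Y\models\psi$, and the falsifier has one otherwise. A play involves at
most $2|\varphi|$ choices. Each choice, and the final test, takes time
$2^{O(|\varphi|)}$. \qed
\end{proof}

For the lower bound we first describe acceptance by quantifiers over Boolean
functions.

\begin{theorem}\label{char}
Let $A\in\AEP$. From an input $x$ one can compute in polynomial time a
formula $\theta\in\PL$, quantifiers $Q_1,\dots,Q_r\in\{\exists,\forall\}$,
symbols $q_1,\dots,q_r$ and tuples of symbols $\vec p_1,\dots,\vec p_r$ such
that $x\in A$ iff
\begin{equation}\label{nf}
Q_1f_1\cdots Q_rf_r:\ \text{every $s$ with $s(q_i)=f_i(s(\vec p_i))$ for all
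$i\le r$ satisfies $\theta$}.
\end{equation}
Here $f_i$ ranges over the functions $\{0,1\}^{|\vec p_i|}\to\{0,1\}$, and
$s$ over the assignments on any fixed domain containing these symbols and
$\Var{\theta}$.
\end{theorem}
\begin{proof}
Let $M$ be a machine witnessing $A\in\AEP$. We adopt the usual conventions,
which cost a polynomial in running time and no alternations. The machine has
one tape, and its head starts on cell $0$ and never moves left of it. Every
configuration has a $0$-successor and a $1$-successor, possibly equal, and a
halting configuration is its own successor.

Let $n=|x|$. Choose $k$ and $m$, polynomial in $n$, so that $N:=2^m>n+2$ and
every path on $x$ halts in fewer than $N$ steps and passes through at most
$k$ \emph{phases}. Phases $1,3,\dots$ consist of existential configurations
and phases $2,4,\dots$ of universal ones, and phase $1$ may be empty. We let
the state record the number of the current phase, which multiplies the number
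of states by $k$. We identify $\ZN=\{0,\dots,N-1\}$ with $\{0,1\}^m$.

\paragraph{\textbf{(1) The choices of the machine.}}
Functions $f_1,\dots,f_k\colon\ZN\to\{0,1\}$ determine a \emph{run}
$C_0,\dots,C_{N-1}$. Here $C_0$ is the initial configuration, and $C_{t+1}$
is the $f_i(t)$-successor of $C_t$, where $i$ is the phase recorded in $C_t$.
With $Q_i=\exists$ for odd $i\le k$ and $Q_i=\forall$ for even $i\le k$, we
have
\begin{equation}\label{game}
x\in A\quad\Leftrightarrow\quad
Q_1f_1\cdots Q_kf_k:\ \text{the run accepts}.
\end{equation}
To see this, let $E_i$ be the first configuration of the run that is halting
or lies in a phase greater than $i$. It depends only on $f_1,\dots,f_i$, and
so does the time at which it is reached. Fix $f_1,\dots,f_{i-1}$. Each step
reads $f_i$ at a new argument, so as $f_i$ varies, the segment from $E_{i-1}$
to $E_i$ ranges over all paths from $E_{i-1}$ through phase $i$. These paths
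branch only existentially if $i$ is odd, and only universally if $i$ is even.
Hence $M$ accepts from $E_{i-1}$ iff $Q_if_i$: $M$ accepts from $E_i$. Since
$E_0=C_0$ and $E_k$ is halting, \eqref{game} follows.

\paragraph{\textbf{(2) The computation table.}}
Write $C_t$ as a word $C_t(0)\cdots C_t(N-1)$ of tape symbols, with the state
attached to the scanned one. The resulting alphabet $\Sigma$ has $O(k)$
letters, and we regard them as bit strings of a common length $\ell$. The head
never crosses between the cells $N-1$ and $0$, so we may count cells modulo
$N$. Call $W=(C_t(j-1),C_t(j),C_t(j+1))$ the \emph{window} at $(t,j)$. For
$t<N-1$,
\begin{equation}\label{local}
C_{t+1}(j)=\delta\bigl(W,f_{\iota(W)}(t)\bigr).
\end{equation}
Here $\iota(W)$ is the phase recorded in $W$, or $1$ if $W$ does not contain
the head, and $\delta(W,b)$ is what the middle letter becomes when $M$ moves
to the $b$-successor. Both are given by polynomial-size tables read off from
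$M$, with arbitrary values on triples that contain several heads.

\paragraph{\textbf{(3) The formula.}}
Take pairwise distinct symbols forming four $m$-tuples
$\vec t,\vec j,\vec t',\vec j'$, single symbols $q_1,\dots,q_k$, and four
$\ell$-tuples $\vec w_{-1},\vec w_0,\vec w_1,\vec c$. Put
$\vec w:=\vec w_{-1}\vec w_0\vec w_1$. The tuple $\vec w$ is meant to hold
the window at $(\vec t,\vec j)$, and $\vec c$ the letter at
$(\vec t',\vec j')$. With arithmetic modulo $N$, let $\theta$ be the
conjunction of the following conditions.
\begin{itemize}
\item[(a)] If $\vec t'=0$, then $\vec c=C_0(\vec j')$.
\item[(b)] For each $e\in\{-1,0,1\}$: if $(\vec t',\vec j')=(\vec t,\vec j+e)$,
then $\vec c=\vec w_e$.
\item[(c)] For each $W\in\Sigma^3$ and $b\in\{0,1\}$: if
$(\vec t',\vec j')=(\vec t+1,\vec j)$, $\vec t'\ne0$, $\vec w=W$ and
$q_{\iota(W)}=b$, then $\vec c=\delta(W,b)$.
\item[(d)] For each $\sigma\in\Sigma$ that carries a rejecting state:
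$\vec c\neq\sigma$.
\end{itemize}
This is a $\PL$-formula computable in polynomial time. Indeed, (a) has $n+2$
cases because $C_0(j)$ is blank for $j>n$, equalities are written bitwise, and
$\vec v=\vec u+1$ is
$\bigwedge_{i<m}\bigl(v_i\leftrightarrow(u_i\oplus\bigwedge_{l<i}u_l)\bigr)$.

Fix $f_1,\dots,f_k$. We claim that the run accepts iff there are functions
$g\colon\ZN^2\to\{0,1\}^{3\ell}$ and $h\colon\ZN^2\to\{0,1\}^{\ell}$ such
that $\theta$ is true whenever
\begin{equation}\label{graphs}
q_i=f_i(\vec t)\ \text{ for all }i\le k,\qquad
\vec w=g(\vec t,\vec j),\qquad \vec c=h(\vec t',\vec j').
\end{equation}
If the run accepts, let $g(t,j)$ be the window at $(t,j)$ and let
$h(t,j):=C_t(j)$. Then (a), (b) and (d) are immediate, and (c) is
\eqref{local}.

Conversely, let $g$ and $h$ be given. The values of
$\vec t,\vec j,\vec t',\vec j'$ in \eqref{graphs} are arbitrary, so (b) gives
$g(t,j)=(h(t,j-1),h(t,j),h(t,j+1))$ for all $t,j$. By (a), $h(0,\cdot)=C_0$.
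If $h(t,\cdot)=C_t$ and $t<N-1$, then $g(t,j)$ is the window at $(t,j)$, so
(c) and \eqref{local} give $h(t+1,\cdot)=C_{t+1}$. Thus $h$ is the table of
the run. By (d) the run does not reject, and since it halts, it accepts. This
proves the claim.

Substitute the claim into \eqref{game}, and write $\exists g\,\exists h$ as
$4\ell$ existential quantifiers, one for each output bit. The result is
\eqref{nf} with $r=k+4\ell$. The symbols $q_{k+1},\dots,q_r$ are those of
$\vec w\vec c$, and the argument tuples are as in \eqref{graphs}. \qed
\end{proof}

\begin{theorem}\label{lower}
$\VAL(\PL[\clneg])$ is hard for $\AEP$.
\end{theorem}
\begin{proof}
Given $A\in\AEP$ and $x$, take the data of Theorem~\ref{char}. Let
$\varphi_{r+1}:=\theta$, and for $i=r,\dots,1$ let
\[
\varphi_i:=
\begin{cases}
\dep{\vec p_i,q_i}\vee\varphi_{i+1}&\text{if }Q_i=\exists,\\
\dep{\vec p_i,q_i}\multimap\varphi_{i+1}&\text{if }Q_i=\forall.
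\end{cases}
\]
With the abbreviations expanded, $\varphi_{i+1}$ still occurs only once in
$\varphi_i$, so $\varphi_1$ is computable in polynomial time. By flatness and
Lemma~\ref{quant}, every $\varphi_i$ is downward closed. For any domain
$D\supseteq\Var{\varphi_1}$, applying the lemma $r$ times shows that
$2^D\models\varphi_1$ iff
\[
Q_1f_1\cdots Q_rf_r:\
\{s\in2^D\mid s(q_i)=f_i(s(\vec p_i))\text{ for all }i\le r\}\models\theta.
\]
By flatness this is \eqref{nf}, so $2^D\models\varphi_1$ iff $x\in A$. Every
team with domain $D$ is a subteam of the non-empty team $2^D$. Hence
$\varphi_1$ is valid iff $x\in A$. \qed
\end{proof}

Since $\PL[\calC,\clneg]$ contains $\PL[\clneg]$, Proposition~\ref{dual} and
Theorems~\ref{upper} and~\ref{lower} give the theorem of Hannula, Kontinen,
Virtema and Vollmer in full.

\begin{theorem}\label{main}
For every finite collection $\calC$ of polynomial-time checkable dependency
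atoms, $\SAT(\PL[\calC,\clneg])$ and $\VAL(\PL[\calC,\clneg])$ are
$\AEP$-complete. In particular, this holds for $\PL[\clneg]$ and for
$\PL[\bot_{\rm c},\subseteq,\clneg]$.
\end{theorem}

\subsection{Dependence logic with the intuitionistic implication}

Let $\PD[\multimap]$ be the extension of $\PL$ in which dependence atoms and
$\multimap$ are primitive and $\clneg$ is absent.

\begin{corollary}\label{pdimp}
$\VAL(\PD[\multimap])$ is $\AEP$-complete.
\end{corollary}
\begin{proof}
The formula $\varphi_1$ in the proof of Theorem~\ref{lower} belongs to
$\PD[\multimap]$, which gives hardness. The abbreviations of
Section~\ref{aux} translate $\PD[\multimap]$ into $\PL[\clneg]$ in polynomial
time, which gives membership. \qed
\end{proof}

\section{Conclusion}

The lower bound for propositional team logic follows from one lemma on
downward closed formulae and one computation table. For validity, the
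classical negation serves only to define dependence atoms and the
intuitionistic implication. Hannula, Kontinen, Virtema and Vollmer
\cite{hkvv18} suggest extending their classification to connectives such as
$\multimap$. Corollary~\ref{pdimp} gives one such result: adding $\multimap$
to propositional dependence logic moves validity from $\NEXPTIME$-complete
\cite{virtema14} to $\AEP$-complete.

\end{document}
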